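\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trf}{\operatorname{tr}_{5}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Generalized cosmological term of either sign and de Sitter supergravity from the $AdS$-Lorentz superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A MacDowell-Mansouri like formulation of $N=1$, $D=4$ supergravity with a cosmological constant of either sign is obtained from the $AdS$-Lorentz superalgebra. We consider all Lorentz invariant tensors for which the gravitino is minimally coupled. For a generic tensor the extra gauge field is auxiliary around the vacuum, and the action agrees with that of pure de Sitter supergravity up to four-fermion terms. The combination $|m|^{2}+\Lambda/3$ is a perfect square, and the whole unitary range of the gravitino mass $m$ and the cosmological constant $\Lambda$ is reached. The unitarity bound is then derived for arbitrary superalgebras with spinor charges. We also show that the tensors obtained by semigroup expansion of $\mathfrak{osp}(4|1)$ never give a ghost-free de Sitter vacuum with a gravitino.
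\end{abstract}

\section{Introduction}

The simplest description of dark energy is a small positive cosmological constant. Pure supergravity, however, admits only a negative or vanishing one \cite{Townsend}. In the geometric formulation of MacDowell and Mansouri \cite{MM}, where the action is quadratic in the curvatures of $\mathfrak{osp}(4|1)$, the sign is fixed by the superalgebra.

In ref.~\cite{AKL} a generalized cosmological term was obtained from the Maxwell algebra, in which $[P_{a},P_{b}]\propto Z_{ab}$. The idea was carried over to the $AdS$-Lorentz algebra \cite{Soroka} in ref.~\cite{SS}. Subsequently Concha, Rodr\'{\i}guez and Salgado \cite{CRS} constructed a MacDowell-Mansouri like action for the $AdS$-Lorentz superalgebra. Their invariant tensor is the one supplied by the abelian semigroup expansion ($S$-expansion) \cite{Sexp} of $\mathfrak{osp}(4|1)$. Other expanded superalgebras were treated in the same way in refs.~\cite{CR,PR}, and boundaries were studied in refs.~\cite{ICRR,BR}.

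In the model of ref.~\cite{CRS} the new gauge field $k^{ab}$ can be absorbed into the spin connection, which leaves ordinary $AdS$ supergravity. The same phenomenon had been found in a constrained $BF$ formulation \cite{DKS}. At the bosonic level, parity even tensors with independent coefficients were considered in refs.~\cite{GEG,MPSS}.

On the other hand, a positive cosmological constant is compatible with local supersymmetry if the latter is spontaneously broken \cite{DZ}. The complete theory, known as pure de Sitter supergravity, was constructed in refs.~\cite{BFKV,HY,BMST} from a nilpotent superfield or a goldstino brane. It describes a graviton and a massive gravitino. A MacDowell-Mansouri model with scalar fields and a gravitino mass has also been proposed recently \cite{PA}. No scalar fields will be used here.

The aim of this paper is to show that the $AdS$-Lorentz superalgebra itself leads to supergravity with a cosmological constant of either sign, once all its Lorentz invariant tensors are admitted. With a minimally coupled gravitino, the bulk action depends on a length $l$ and on two complex numbers $\alpha$ and $\beta$. These are the components $\langle JZ\rangle$ and $\langle ZZ\rangle$ of the tensor, their imaginary parts being parity odd. We find
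\begin{equation}
\Lambda=-\frac{3}{l^{2}}\frac{\re\beta}{\re\alpha},\qquad
m=\frac{\beta+\alpha^{\ast}}{2l\re\alpha},\qquad
|m|^{2}+\frac{\Lambda}{3}=\frac{|\alpha-\beta|^{2}}{4l^{2}(\re\alpha)^{2}}.
\label{main}
\end{equation}
The action of ref.~\cite{CRS} lies at $\beta=\alpha$, and the difference $\alpha-\beta$ is the order parameter of supersymmetry breaking. The field $k^{ab}$ is auxiliary around the vacuum precisely when $\beta/\alpha$ is not real. Its elimination gives de Sitter supergravity with an additional four-fermion interaction, which we obtain in closed form.

The last relation in (\ref{main}) says that the unitarity bound for a massive gravitino \cite{DW} holds automatically. We prove that this is a general property of actions quadratic in the curvatures of a superalgebra with spinor charges. The same computation shows that an $S$-expanded tensor cannot give a ghost-free de Sitter vacuum with a gravitino, whatever the semigroup.

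The plan of the paper is as follows. In section 2 we recall the $AdS$-Lorentz superalgebra and list its Lorentz invariant tensors. In section 3 we construct the action and study its field equations, its spectrum and its supersymmetry. Section 4 deals with general superalgebras and semigroups. Section 5 contains some comments and open questions.

\section{$AdS$-Lorentz superalgebra and its Lorentz invariant tensors}

The $AdS$-Lorentz superalgebra is generated by $\{J_{ab},P_{a},Z_{ab},Q_{\alpha}\}$. The $J_{ab}$ are Lorentz generators, $Z_{ab}$ acts on $\{Z_{ab},P_{a},Q_{\alpha}\}$ in the same way as $J_{ab}$, and
\begin{gather}
[P_{a},P_{b}]=Z_{ab},\qquad [P_{a},Q_{\alpha}]=-\tfrac12(\gamma_{a}Q)_{\alpha},\nonumber\\
\{Q_{\alpha},Q_{\beta}\}=-\tfrac12(\gamma^{ab}C)_{\alpha\beta}Z_{ab}+(\gamma^{a}C)_{\alpha\beta}P_{a}.
\end{gather}
Following ref.~\cite{CRS}, the connection and its curvature are written as
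\begin{align}
A&=\tfrac12\omega^{ab}J_{ab}+\tfrac1l e^{a}P_{a}+\tfrac12k^{ab}Z_{ab}+\tfrac{1}{\sqrt l}\psi^{\alpha}Q_{\alpha},\\
\mathbb{F}&=\tfrac12R^{ab}J_{ab}+\tfrac1l R^{a}P_{a}+\tfrac12F^{ab}Z_{ab}+\Psi^{\alpha}Q_{\alpha}.
\end{align}
The vielbein is assumed to be invertible throughout.

We use the signature $(-+++)$, $\epsilon_{0123}=1$ and $\gamma_{5}=\gamma^{0}\gamma^{1}\gamma^{2}\gamma^{3}$, so that $\gamma_{5}^{2}=-1$ and $\gamma_{5}\gamma_{ab}=-\frac12\epsilon_{abcd}\gamma^{cd}$. The matrices $C$ and $C\gamma_{5}$ are antisymmetric, while $C\gamma_{a}$ and $C\gamma_{ab}$ are symmetric. For a Majorana spinor $\bar\psi=\psi^{T}C$. The components of the one-form $\psi$ commute with each other and anticommute with bosonic one-forms. Wedge products are understood, and $\simeq$ denotes equality up to locally exact forms.

It is convenient to let $\gamma_{5}$ play the role of the imaginary unit. By a complex number we shall mean
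\begin{equation}
z=\re z+\gamma_{5}\im z,\qquad z^{\ast}=\re z-\gamma_{5}\im z .
\end{equation}
Multiplication by $z$ maps Majorana spinors to Majorana spinors and the Lorentz algebra to itself. It commutes with $\gamma_{ab}$, while $z\gamma_{a}=\gamma_{a}z^{\ast}$.

Let us introduce
\begin{equation}
\omega=\tfrac14\omega^{ab}\gamma_{ab},\quad k=\tfrac14k^{ab}\gamma_{ab},\quad \varpi=\omega+k,\quad E=\frac{e^{a}\gamma_{a}}{2l},\quad \chi=\frac{\psi}{\sqrt l},
\end{equation}
together with the two-forms
\begin{equation}
\Sigma=E^{2},\qquad V=\tfrac14\gamma_{a}\,\bar\chi\gamma^{a}\chi,\qquad N=\tfrac18\gamma_{ab}\,\bar\chi\gamma^{ab}\chi .
\end{equation}
The Fierz identity reads $\chi\bar\chi=V-N$. The matrices $\frac14R^{ab}\gamma_{ab}$, $\frac14F^{ab}\gamma_{ab}$, $\frac1{2l}R^{a}\gamma_{a}$ and the spinor curvature are then, respectively,
\begin{align}
R_{\omega}&=d\omega+\omega^{2}, & F&=R_{\varpi}-R_{\omega}+\Sigma+N,\nonumber\\
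T&=D_{\varpi}E-V, & \Psi&=D_{\varpi}\chi+E\chi, \label{curv}
\end{align}
where a subscript indicates which Lorentz connection is used.

We write $\trf X=\tr(\gamma_{5}X)$, so that $\trf XX'=\frac14\epsilon_{abcd}X^{ab}X'^{cd}$ on the Lorentz algebra. The following identities will be used repeatedly:
\begin{equation}
N^{2}=V^{2}=0,\qquad \tr\Sigma^{2}=0,\qquad \overline{E\chi}=\bar\chi E,\qquad \bar\chi X\chi=\tr X(V-N), \label{ids}
\end{equation}
where $X$ is any matrix valued two-form. The first holds because $N$ and $V$ are combinations of $\chi\bar\chi$ and $\gamma_{5}\chi\bar\chi\gamma_{5}$, and $\bar\chi\chi=\bar\chi\gamma_{5}\chi=0$. The second holds because $E^{4}$ is proportional to $\gamma_{5}$.

Under the Lorentz algebra, the superalgebra decomposes into two adjoint representations, a vector and a Majorana spinor. The invariant bilinear forms are $\trf zXX'$ on the adjoint, $\eta_{ab}$ on the vector and $C\gamma_{5}z$ on the spinor. Hence the most general Lorentz invariant tensor gives the Lagrangian
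\begin{equation}
\mathcal{L}=\langle\mathbb{F}\,\mathbb{F}\rangle=\trf\left(\alpha_{0}R_{\omega}^{2}+2\alpha R_{\omega}F+\beta F^{2}\right)+2\bar\Psi\gamma_{5}\rho\Psi+\sigma\tr T^{2}, \label{Lgen}
\end{equation}
with $\alpha_{0},\alpha,\beta,\rho$ complex and $\sigma$ real. The tensor of ref.~\cite{CRS} has $\sigma=0$ and $\alpha=\beta=\rho$ real. It is invariant under both $J_{ab}$ and $Z_{ab}$, whereas for $\beta\neq\alpha$ only the Lorentz invariance generated by $J_{ab}$ remains.

\section{Generalized cosmological term of either sign from the $AdS$-Lorentz superalgebra}

Let us set
\begin{equation}
b=\alpha-\beta,\qquad \hat F=R_{\omega}+F=R_{\varpi}+\Sigma+N .
\end{equation}
The four-form $\trf zR^{2}$ is locally exact for any Lorentz curvature $R$. The first term of (\ref{Lgen}) is therefore $\simeq\trf(\beta\hat F^{2}+2bR_{\omega}\hat F)$. For the fermionic term we use $D_{\varpi}^{2}\chi=R_{\varpi}\chi$, $E\gamma_{5}\rho E=-\gamma_{5}\rho^{\ast}\Sigma$ and (\ref{ids}), which give
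\begin{equation}
2\bar\Psi\gamma_{5}\rho\Psi\simeq-2\trf\rho R_{\varpi}N+4\bar\chi E\gamma_{5}\rho D_{\varpi}\chi+2\trf\rho^{\ast}\Sigma N .
\end{equation}
Collecting the two contributions we find
\begin{align}
\mathcal{L}\simeq{}&2\trf\left[(\beta R_{\varpi}+bR_{\omega})(\Sigma+N)-\rho R_{\varpi}N+bR_{\omega}R_{\varpi}+(\beta+\rho^{\ast})\Sigma N\right]\nonumber\\
&+\re\beta\,\trf\Sigma^{2}+4\bar\chi E\gamma_{5}\rho D_{\varpi}\chi+\sigma\tr T^{2}. \label{Lexp}
\end{align}

The parameter $\sigma$ is redundant. In fact, for any Lorentz connection one has $\tr(DE\,DE)\simeq\tr(E\,D^{2}E)=-2\tr R\Sigma$ and $\tr(DE\,V)=\bar\chi\,DE\,\chi\simeq2\bar\chi ED\chi$, so that
\begin{equation}
\tr(DE-V)^{2}\simeq-2\tr R\Sigma-4\bar\chi ED\chi . \label{NY}
\end{equation}
Comparing with (\ref{Lexp}), the term $\sigma\tr T^{2}$ has the same effect as adding $\sigma\gamma_{5}$ to each of $\alpha$, $\beta$ and $\rho$. We may therefore take $\sigma=0$.

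At $k=0$ the Lagrangian (\ref{Lexp}) contains the term $2\trf(\alpha-\rho)R_{\omega}N$, which couples the gravitino directly to the Riemann tensor. As in the original construction \cite{MM}, we require this term to be absent. We also require a positive Newton constant. From now on, then,
\begin{equation}
\rho=\alpha,\qquad \re\alpha>0 . \label{minimal}
\end{equation}

The derivatives of $k$ can be removed by a shift of the spin connection, as was done for bosonic Maxwell gravity in the appendix of ref.~\cite{AKL}. Here the shift has a complex coefficient,
\begin{equation}
\Omega=\omega+\nu k,\qquad \nu=\beta/\alpha .
\end{equation}
This is again a real Lorentz connection. Let $D$ and $R$, without subscript, be its covariant derivative and curvature. Since $\omega=\Omega-\nu k$ and $\varpi=\Omega+(1-\nu)k$, we have
\begin{equation}
R_{\omega}=R-\nu Dk+\nu^{2}k^{2},\qquad R_{\varpi}=R+(1-\nu)Dk+(1-\nu)^{2}k^{2}.
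\end{equation}
Using $\alpha(1-\nu)=b$, the terms of (\ref{Lexp}) which involve $k$ become
\begin{align}
(\beta R_{\varpi}+bR_{\omega})\Sigma&=\alpha R\Sigma+b\nu k^{2}\Sigma,\label{t1}\\
\trf(\beta R_{\varpi}+bR_{\omega}-\alpha R_{\varpi})N&\simeq\trf b\left[(2\nu-1)k^{2}N-k\,DN\right],\label{t2}\\
\trf bR_{\omega}R_{\varpi}&\simeq\trf bR_{\omega}k^{2}\simeq\trf bRk^{2},\label{t3}\\
4\bar\chi E\gamma_{5}\alpha D_{\varpi}\chi&=4\bar\chi E\gamma_{5}\alpha D\chi+2\trf bk[E,V]. \label{t4}
\end{align}
In (\ref{t2}) we integrated $\trf b\,Dk\,N$ by parts. In (\ref{t3}) we used $R_{\varpi}=R_{\omega}+D_{\omega}k+k^{2}$, the Bianchi identity, $3\trf z\,Dk\,k^{2}=d\trf zk^{3}$ and $\trf zk^{4}=0$. In (\ref{t4}) we used $\bar\chi E\gamma_{5}bk\chi=-\trf bkVE$, to which only the part $-\frac12[E,V]$ of $VE$ contributes.

Thus the Lagrangian takes, to all orders in the fields, the form
\begin{equation}
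\mathcal{L}\simeq\mathcal{L}_{0}+2\trf b\left(k^{2}\mathcal{B}+k\mathcal{J}\right), \label{normal}
\end{equation}
where
\begin{align}
\mathcal{L}_{0}&=2\trf\alpha R\Sigma+4\bar\chi E\gamma_{5}\alpha D\chi+2\trf(\beta+\alpha^{\ast})\Sigma N+\re\beta\,\trf\Sigma^{2},\label{L0}\\
\mathcal{B}&=R+\nu\Sigma+(2\nu-1)N,\\
\mathcal{J}&=[E,V]-DN=\tfrac14\gamma_{ab}\,\bar\chi\gamma^{ab}(D\chi+E\chi).
\end{align}
The field $k$ now appears without derivatives and at most quadratically.

In order to identify $\mathcal{L}_{0}$, let us define
\begin{equation}
x=\frac{\re\beta}{\re\alpha},\qquad \mu=\frac{\beta+\alpha^{\ast}}{2\re\alpha}.
\end{equation}
Applying (\ref{NY}) to the terms proportional to $\im\alpha$, we obtain
\begin{equation}
\mathcal{L}_{0}\simeq\mathcal{L}_{dS}+\im\alpha\,\tr(DE-V)^{2},
\end{equation}
where $\mathcal{L}_{dS}=\re\alpha\,[\,2\trf R\Sigma+4\bar\chi E\gamma_{5}D\chi+4\trf\mu\Sigma N+x\trf\Sigma^{2}\,]$. In components,
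\begin{align}
\mathcal{L}_{dS}=\frac{1}{32\pi G}\Big(&\epsilon_{abcd}R^{ab}(\Omega)e^{c}e^{d}+4\bar\psi e^{a}\gamma_{a}\gamma_{5}D\psi\nonumber\\
&+\epsilon_{abcd}e^{a}e^{b}\,\bar\psi m\gamma^{cd}\psi-\frac{\Lambda}{6}\epsilon_{abcd}e^{a}e^{b}e^{c}e^{d}\Big), \label{LdS}
\end{align}
with
\begin{equation}
\frac{1}{16\pi G}=\frac{\re\alpha}{l^{2}},\qquad m=\frac{\mu}{l},\qquad \Lambda=-\frac{3x}{l^{2}}. \label{GmL}
\end{equation}
The phase of $m$ can be removed by a chiral rotation of $\psi$. Since $2\re\mu=1+x$, we have the identity
\begin{equation}
|\mu|^{2}-x=|1-\mu|^{2}=\frac{|b|^{2}}{4(\re\alpha)^{2}}, \label{square}
\end{equation}
which completes the derivation of (\ref{main}).

The term proportional to $\im\alpha$ is the supersymmetric Holst term \cite{Kaul,ES}, and it does not affect the dynamics of $\mathcal{L}_{0}$. Indeed, write $\Omega=\hat\Omega+c$, where $\hat\Omega(e,\psi)$ solves $DE=V$. The terms of (\ref{L0}) linear in $c$ are $\simeq2\trf\alpha c\,[\hat DE-V,E]=0$. Therefore
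\begin{equation}
\mathcal{L}_{0}\simeq\mathcal{L}_{dS}\big|_{\Omega=\hat\Omega}+2\trf\alpha c^{2}\Sigma . \label{second}
\end{equation}
The last term is a nondegenerate quadratic form in $c$. This is the usual fact that $[\Sigma,c]=0$ implies $c^{a}{}_{b}e^{b}=0$ and hence $c=0$.

The first term of (\ref{second}) is the Lagrangian of $AdS$ supergravity \cite{Townsend} with the cosmological constant made independent of $m$. This is exactly pure de Sitter supergravity in the unitary gauge, eq.~(4.10) of ref.~\cite{BFKV}. Its supersymmetry breaking parameter $f$ is defined by $8\pi Gf^{2}=3|m|^{2}+\Lambda$, so that here
\begin{equation}
f^{2}=\frac{3|b|^{2}}{2l^{4}\re\alpha}. \label{f}
\end{equation}
For $b=0$ the field $k$ drops out of (\ref{normal}), and we recover the model of ref.~\cite{CRS} with unbroken supersymmetry and $\Lambda=-3/l^{2}$. In the rest of this section $b\neq0$.

Let us now turn to the field equations. The variation of (\ref{normal}) with respect to $k$, at fixed $\Omega$, gives the algebraic equation
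\begin{equation}
[\mathcal{B},k]=\mathcal{J}. \label{keq}
\end{equation}
We call a configuration \emph{regular} if the linear map $k\mapsto[\mathcal{B},k]$, from one-forms to three-forms valued in the Lorentz algebra, is invertible at every point. This is an open condition, and it depends only on the bosonic part $R+\nu\Sigma$ of $\mathcal{B}$.

When $\psi=0$, a regular solution has $k=0$. The remaining equations are then those of $\mathcal{L}_{0}$, namely vanishing torsion and the Einstein equations with cosmological constant $\Lambda$. Conversely, every Einstein metric with this $\Lambda$ gives a solution with $k=0$.

It remains to see which Einstein metrics are regular. Let us regard the Lorentz algebra as a three-dimensional complex vector space with basis $\gamma_{0i}$. The Weyl tensor commutes with duality and so acts on this space as a complex $3\times3$ matrix. Calling $W$ this matrix multiplied by $l^{2}$, we have on an Einstein space
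\begin{equation}
R=(W-x)\Sigma,\qquad \mathcal{B}=\mathsf{X}\Sigma,\qquad \mathsf{X}=W+\nu-x .
\end{equation}
Up to a numerical factor, $\trf bk^{2}\mathcal{B}$ is the real part of $b\,q_{\mathsf X}(k)$, where
\begin{equation}
q_{\mathsf X}(k)=\epsilon_{ijn}\,k^{i}k^{j}(\mathsf{X}\Sigma)^{n}
\end{equation}
is a complex quadratic form in the twelve components $k^{i}_{\mu}$. Regularity is equivalent to the nondegeneracy of this form. Now $q_{\mathsf X}(\mathsf{X}k)=\det\mathsf{X}\;q_{1}(k)$. Taking determinants, $(\det\mathsf X)^{8}\det q_{\mathsf X}=(\det\mathsf X)^{12}\det q_{1}$, and by continuity
\begin{equation}
\det q_{\mathsf X}=(\det\mathsf X)^{4}\det q_{1}
\end{equation}
for all $\mathsf X$. We saw below (\ref{second}) that $\det q_{1}\neq0$. Hence an Einstein space is regular if and only if
\begin{equation}
\det(W+\nu-x)\neq0 \label{reg}
\end{equation}
everywhere. For the maximally symmetric vacuum $W=0$. Since $x$ is real, and equals $\nu$ whenever $\nu$ is real, the condition becomes
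\begin{equation}
\im(\beta/\alpha)\neq0 . \label{generic}
\end{equation}
If (\ref{generic}) holds, so does (\ref{reg}) whenever the eigenvalues of $W$ are smaller in modulus than $|\nu-x|$. It also holds whenever they are real, however large. In particular all static solutions, and the Schwarzschild-de Sitter black hole, are regular.

The parity odd components of the tensor are thus essential. For real $\alpha$ and $\beta$ the bosonic $k$-dependent term in (\ref{normal}) is
\begin{equation}
\frac b2\,\epsilon_{abcd}\Big(R^{ab}(\Omega)-\frac\Lambda3e^{a}e^{b}\Big)k^{c}{}_{f}k^{fd}.
\end{equation}
For $\Lambda>0$ we have $b>0$, and after a rescaling of $k$ the bosonic action is that of Maxwell gravity in the form given in the appendix of ref.~\cite{AKL}. In that theory $k$ has no quadratic action around de Sitter space. Condition (\ref{generic}) removes this degeneracy.

In the presence of the gravitino, eq.~(\ref{keq}) has on regular configurations the unique solution $k_{\ast}=[\mathcal{B},\cdot\,]^{-1}\mathcal{J}$. It satisfies $2\trf bk_{\ast}^{2}\mathcal{B}=-\trf bk_{\ast}\mathcal{J}$, and substitution in (\ref{normal}) gives
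\begin{equation}
\mathcal{L}\simeq\mathcal{L}_{0}+\trf b\left([\mathcal{B},\cdot\,]^{-1}\mathcal{J}\right)\mathcal{J}. \label{eff}
\end{equation}
Since $\mathcal{J}$ is bilinear in $\psi$, the new term begins at fourth order in the fermions. Solving for $\Omega$ order by order, it induces in (\ref{second}) a contorsion $c$ of fourth order, which changes the action only at eighth order. The bosonic terms and the fermion bilinears are therefore exactly those of de Sitter supergravity.

We can now read off the spectrum. Around a regular Einstein background the fluctuations of $k$ and $c$ vanish by their own equations, and the bosonic sector is linearized Einstein gravity with $G>0$. The gravitino is governed by
\begin{equation}
\mathcal{L}^{(2)}=4\re\alpha\;\bar\chi E\gamma_{5}\mathcal{D}\chi,\qquad \mathcal{D}=D+E\mu,\qquad \mathcal{D}^{2}=R+|\mu|^{2}\Sigma . \label{L2}
\end{equation}
Its kinetic term is the one of ordinary supergravity, and its field equation is $E\mathcal{D}\chi=0$. On an Einstein space $ER=-xE^{3}$, so that
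\begin{equation}
(D-E\mu^{\ast})(E\mathcal{D}\chi)=-E\mathcal{D}^{2}\chi=-(|\mu|^{2}-x)E^{3}\chi .
\end{equation}
By (\ref{square}) the coefficient does not vanish, and we obtain the constraint $\gamma^{\mu}\psi_{\mu}=0$ of a massive spin-$3/2$ field with four degrees of freedom.

It was shown in ref.~\cite{DW} that such a field is unitary on a space of constant curvature if and only if $|m|^{2}\geq-\Lambda/3$, equality being the gauge invariant case. By (\ref{square}) this is satisfied for all $\alpha$ and $\beta$.

Conversely, let $G>0$, $m_{0}\geq0$ and $\Lambda>-3m_{0}^{2}$ be given, and put $s=(m_{0}^{2}+\Lambda/3)^{1/2}$. We choose
\begin{equation}
l=\frac{1}{m_{0}+s},\qquad \re\alpha=\frac{l^{2}}{16\pi G},\qquad b=2ls\re\alpha,\qquad \im\alpha\neq0 . \label{choice}
\end{equation}
Then $\mu=1-ls=lm_{0}$ and $x=(m_{0}-s)/(m_{0}+s)$, so that (\ref{GmL}) returns the prescribed values. Moreover $\im\nu=b\im\alpha/|\alpha|^{2}\neq0$. Trading $\im\alpha$ for $\sigma$, this family is simply
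\begin{equation}
\mathcal{L}=\mathcal{L}_{CRS}-\frac b4\epsilon_{abcd}F^{ab}F^{cd}+\frac{\sigma}{l^{2}}R^{a}R_{a},\qquad \sigma\neq0, \label{simple}
\end{equation}
where $\mathcal{L}_{CRS}$ is the Lagrangian of ref.~\cite{CRS}. Its vacuum is anti-de Sitter for $0<b<\re\alpha$, Minkowski for $b=\re\alpha$ and de Sitter for $b>\re\alpha$.

We have thus established the following result. \emph{If (\ref{minimal}) and (\ref{generic}) hold, the action (\ref{Lgen}) has a regular maximally symmetric vacuum. Its only propagating fields there are a massless graviton and a massive gravitino, both of positive norm, with parameters given by (\ref{main}). On regular configurations the action agrees with pure de Sitter supergravity in the unitary gauge up to terms of fourth and higher order in the gravitino. Every $G>0$ and every pair $(|m|,\Lambda)$ with $|m|^{2}+\Lambda/3>0$ occurs.}

Let us finally discuss supersymmetry. As in de Sitter supergravity, it is realized nonlinearly when $b\neq0$. Following the method of nonlinear realizations \cite{VS,Cham,SW}, we introduce a Majorana zero-form $\theta$ and the group element $g=\exp(\theta^{\alpha}Q_{\alpha})$, and define
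\begin{equation}
\mathcal{L}(A,\theta)=\left\langle g^{-1}\mathbb{F}g\;\;g^{-1}\mathbb{F}g\right\rangle . \label{Ltheta}
\end{equation}
This is the Lagrangian (\ref{Lgen}) evaluated on $A^{\theta}=g^{-1}Ag+g^{-1}dg$. It is a polynomial in $\theta$ and contains no derivatives of $\theta$. The local transformations
\begin{equation}
\delta\theta=-\xi,\qquad \delta A=d\zeta+[A,\zeta],\qquad \zeta=-\delta g\,g^{-1}=\xi Q+\tfrac12[\theta Q,\xi Q]+\cdots \label{susy}
\end{equation}
leave $A^{\theta}$, and hence the Lagrangian itself, invariant. In the variables $(A^{\theta},\theta)$ they are commuting shifts, so they close off shell. At $\theta=0$ the variation of $A$ is the gauge supersymmetry of the $AdS$-Lorentz superalgebra, with no extra term in $\delta\omega^{ab}$. The gauge $\theta=0$ leads back to (\ref{Lgen}).

A compensator of this kind can be introduced in any action. What matters is whether it becomes a healthy goldstino. On an Einstein background with $k=0$ we have, to first order,
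\begin{equation}
\chi^{\theta}=\chi+D\theta+E\theta=\chi'+\mathcal{D}\theta,\qquad \chi'=\chi+E(1-\mu)\theta .
\end{equation}
The second order shifts of the bosons do not contribute, because the background is a solution. Inserting $\chi^{\theta}$ in (\ref{L2}) and using (\ref{square}), we find
\begin{equation}
\mathcal{L}^{(2)}\simeq4\re\alpha\;\bar\chi'E\gamma_{5}\mathcal{D}\chi'+\frac{|b|^{2}}{\re\alpha}\left(2\bar\chi'+\overline{\mathcal{D}\theta}\right)E\gamma_{5}\Sigma\,\theta .
\end{equation}
Thus $\theta$ acquires a Dirac kinetic term and mixes with $\gamma^{\mu}\psi'_{\mu}$, as in the super-Higgs mechanism \cite{DZ}. The coefficient of both terms is a positive multiple of the $f^{2}$ in (\ref{f}). In particular the kinetic term always has the sign that it has for a massive gravitino in flat space.

\section{Generalized superalgebras and the semigroup expansion}

In this section we show that the perfect square (\ref{square}) is not a peculiarity of the $AdS$-Lorentz superalgebra. Let $\mathfrak{g}$ be any finite dimensional real Lie superalgebra which contains the Lorentz algebra and whose odd part consists of $n$ Majorana spinors. We take $\mathcal{L}=\langle\mathbb{F}\,\mathbb{F}\rangle$ with any even Lorentz invariant tensor. Minimal coupling is not assumed.

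By a vacuum we mean a solution of the form
\begin{equation}
\mathring A=\tfrac12\omega^{ab}J_{ab}+\mathbf{e},\qquad \mathbf{e}=\tfrac1l e^{a}P_{a}.
\end{equation}
Here $e^{a}$ and $\omega^{ab}$ are the vielbein and the torsion free connection of a space of constant curvature, $R=-x\Sigma$ with $x=-\Lambda l^{2}/3$, and $P_{a}$ is any Lorentz vector of even generators. The vacuum curvature $\mathring{\mathbb{F}}$ is proportional to $e^{a}e^{b}$ and is covariantly constant.

Let $\chi$ be the column of the $n$ fermionic one-forms. By Lorentz invariance there are constant complex $n\times n$ matrices $U$, $\rho$ and $Y$, the last two symmetric, such that
\begin{equation}
[\mathbf{e},\chi]=EU\chi,\qquad \langle\Psi\,\Psi\rangle=2\bar\Psi\gamma_{5}\rho\Psi,\qquad \langle\mathring{\mathbb{F}}\,[\chi,\chi]\rangle=-2\bar\chi\gamma_{5}\Sigma Y\chi .
\end{equation}
The part of the Lagrangian quadratic in $\chi$ is the sum of the last two expressions, with $\Psi=D\chi+EU\chi$. Expanding as in the previous section,
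\begin{equation}
\mathcal{L}^{(2)}\simeq4\bar\chi E\gamma_{5}U^{\dagger}\rho D\chi-2\bar\chi\gamma_{5}\Sigma\left(x\rho+U^{T}\rho^{\ast}U+Y\right)\chi .
\end{equation}
Since $DE=0$, an integration by parts gives $\bar\chi E\gamma_{5}XD\chi\simeq\bar\chi E\gamma_{5}X^{\dagger}D\chi$ for any constant complex matrix $X$. Hence
\begin{equation}
\mathcal{L}^{(2)}\simeq4\bar\chi E\gamma_{5}KD\chi-4\bar\chi\gamma_{5}\Sigma M\chi,
\end{equation}
with the hermitian kinetic matrix and the symmetric mass matrix
\begin{equation}
K=\tfrac12\left(U^{\dagger}\rho+\rho^{\ast}U\right),\qquad M=\tfrac12\left(x\rho+U^{T}\rho^{\ast}U+Y\right). \label{KM}
\end{equation}

The matrix $Y$ is restricted by the bosonic field equations. The variation of the Lagrangian at the vacuum is $2\langle\mathring{\mathbb{F}}\,(D\delta A+[\mathbf{e},\delta A])\rangle$, and its first term is exact. Therefore $\langle\mathring{\mathbb{F}}\,[\mathbf{e},X]\rangle=0$ for every even element $X$. Let us take $X=[\theta,\theta']$, where $\theta$ and $\theta'$ are odd elements with arbitrary Grassmann coefficients. The Jacobi identity $[\mathbf{e},[\theta,\theta']]=[[\mathbf{e},\theta],\theta']+[\theta,[\mathbf{e},\theta']]$ and the definition of $Y$ give
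\begin{equation}
0=\overline{EU\theta}\,\gamma_{5}\Sigma Y\theta'+\bar\theta\gamma_{5}\Sigma YEU\theta'=\bar\theta\gamma_{5}E^{3}\left(U^{\dagger}Y+Y^{\dagger}U\right)\theta',
\end{equation}
where we used $\overline{EU\theta}=-\bar\theta U^{T}E$ and $Y^{\ast}=Y^{\dagger}$. Thus $U^{\dagger}Y+Y^{\dagger}U=0$.

On the other hand, from (\ref{KM}),
\begin{align}
U^{\dagger}M+M^{\dagger}U={}&\tfrac x2\left(U^{\dagger}\rho+\rho^{\ast}U\right)+\tfrac12U^{\dagger}\left(U^{T}\rho^{\ast}+\rho U^{\ast}\right)U\nonumber\\
&+\tfrac12\left(U^{\dagger}Y+Y^{\dagger}U\right).
\end{align}
We arrive at the relation
\begin{equation}
U^{\dagger}M+M^{\dagger}U=xK+U^{\dagger}K^{\ast}U . \label{ward}
\end{equation}

Suppose now that the spinor fields which actually appear in $\mathcal{L}^{(2)}$ have a positive definite kinetic matrix. We can then choose a basis in which $K=\operatorname{diag}(1,0)$ and $M=\operatorname{diag}(M_{1},0)$. Calling $U_{1}$ the upper left block of $U$, the same block of (\ref{ward}) reads
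\begin{equation}
M_{1}^{\dagger}M_{1}-x=(M_{1}-U_{1})^{\dagger}(M_{1}-U_{1})\geq0 . \label{sumrule}
\end{equation}
A unitary change of basis makes the symmetric matrix $M_{1}$ diagonal, with entries $lm_{i}\geq0$, where the $m_{i}$ are the gravitino masses. \emph{Hence, for any such superalgebra, any Lorentz invariant tensor and any vacuum, gravitini with positive kinetic terms satisfy the unitarity bound $m_{i}^{2}\geq-\Lambda/3$.} The number of them which saturate it is the dimension of the kernel of $M_{1}-U_{1}$. For the model of section 3 we have $U=1$, $Y=\beta-x\alpha$ and $M_{1}=\mu$, and (\ref{sumrule}) reduces to (\ref{square}).

Let us apply this to the semigroup expansion. Let $S$ be a finite abelian semigroup with an identity $\lambda_{0}$, which provides the Lorentz generators. Let $\mathfrak{g}$ be a resonant subalgebra of $S\times\mathfrak{osp}(4|1)$, or its $0_{S}$-reduction \cite{Sexp}. The $S$-expanded tensor is
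\begin{equation}
\langle\lambda\tilde T\,\lambda'\tilde T'\rangle=\varphi(\lambda\lambda')\langle\tilde T\,\tilde T'\rangle . \label{Stensor}
\end{equation}
Here $\langle\tilde T\,\tilde T'\rangle$ is the MacDowell-Mansouri tensor, and $\varphi$ is the linear function which assigns an arbitrary constant to each element of $S$ (zero to $0_{S}$ in the reduced case). We allow these constants to be complex, so that Holst terms are included. The actions of refs.~\cite{CRS,CR,PR} are of this type.

In a vacuum $P_{a}=u\tilde P_{a}$, where $u$ is a real combination of semigroup elements. The odd generators are $p_{I}\tilde Q$ with $p_{I}\in S$. The matrix $U$ is real and represents multiplication by $u$, and the vacuum curvature is $(u^{2}-x\lambda_{0})\Sigma$. Therefore
\begin{equation}
\rho_{IJ}=\varphi(p_{I}p_{J}),\qquad Y_{IJ}=\varphi(u^{2}p_{I}p_{J})-x\varphi(p_{I}p_{J}),
\end{equation}
and (\ref{KM}) gives $K_{IJ}=\re\varphi(up_{I}p_{J})$ and $M_{IJ}=\re\varphi(u^{2}p_{I}p_{J})$. In other words $M=KU=U^{T}K$, and (\ref{ward}) becomes
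\begin{equation}
U^{T}KU=xK . \label{Sward}
\end{equation}

The null vectors of $K$ are null vectors of $M$, so the corresponding fields are absent from $\mathcal{L}^{(2)}$. If $K$ is positive on the remaining fields, then $M_{1}=U_{1}$ and every gravitino saturates the bound. If $x<0$, eq.~(\ref{Sward}) shows that $U$ maps any subspace on which $K$ is positive definite injectively to one on which it is negative definite, and vice versa. Then $K$ has as many negative as positive eigenvalues.

\emph{Consequently, with an $S$-expanded tensor and for any semigroup, a ghost-free vacuum containing a gravitino has $\Lambda\leq0$ and $m_{i}^{2}=-\Lambda/3$ for all gravitini. In a de Sitter vacuum exactly half of the gravitini have kinetic terms of the wrong sign.} This applies in particular to the generalized minimal $AdS$-Lorentz superalgebra of ref.~\cite{CRS} and to the larger superalgebras suggested there. The vacua of section 3 could not have been obtained by enlarging the semigroup.

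\section{Comments and possible developments}

We have shown that the curvatures of the $AdS$-Lorentz superalgebra suffice to build a supergravity action with a cosmological constant of either sign and a ghost-free spectrum. Two terms have to be added to the action of ref.~\cite{CRS}, as displayed in (\ref{simple}). The first breaks supersymmetry and raises the cosmological constant. The second makes $k^{ab}$ auxiliary. The generators $Z_{ab}$ are essential here, since for $\mathfrak{osp}(4|1)$ alone every Lorentz invariant tensor which produces an Einstein-Hilbert term gives $\Lambda=-3/l^{2}$.

The scope of these results should be kept in mind. The absence of ghosts has been established for the linearized theory around the vacuum. The four-fermion term in (\ref{eff}) contains derivatives of the gravitino and distinguishes our model from that of refs.~\cite{BFKV,HY,BMST}. We regard it as an effective interaction and have not determined the scale at which it becomes strong. The equivalence with Einstein gravity holds on regular configurations, and there are other solutions. For instance, the flat connections $\mathbb{F}=0$ solve the field equations for any tensor. The bosonic ones have $k\neq0$, so that for $b\neq0$ they are not regular. Finally, a small $\Lambda$ corresponds to the choice $|\re\beta|\ll\re\alpha$, which the algebra does not explain.

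It would be interesting to study the solutions which are not regular, and rotating black holes for which (\ref{reg}) fails at some points. Another question is the extension to $N>1$. Eq.~(\ref{sumrule}) holds for any number of spinor charges and suggests looking for partial supersymmetry breaking among the tensors for which $M_{1}-U_{1}$ is nonzero but has a kernel.

\end{document}
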